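\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\def\proof{\noindent {\bf Proof.}\quad}
\def\Qed{\hfill$\square$}
\DeclareMathOperator{\bp}{bp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\fool}{fool}

\begin{document}
\title{Ordered Biclique Partitions from Two Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An {\it ordered biclique partition} of a complete graph covers every
edge by directed bicliques, at least once in total and at most once in
each direction. Shigeta and Amano
\cite[Disc. Appl. Math., 2015]{SA15} proved that $K_{n^{2k-1}}$ has
such a partition of size $O(kn^k)$, and hence that $K_N$ has one of size
$N^{1/2+o(1)}$. In this note, we give a short proof of their theorem,
with the explicit bound $(2k-1)n^k$ for all $n$ and $k$. The partition
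is defined by two rules for comparing words, and its verification uses
only the definition of the lexicographic order.

As in their work, the partition yields
(i) 0/1 matrices whose fooling set size is almost the square of their
rank, and (ii) fooling sets of almost quadratic size for the clique
vs.\ independent set problem.

{\bf keywords} biclique partition, lexicographic order, fooling set,
rank, complete graphs
\end{abstract}

\section{Introduction}
Let $K_N$ be the complete graph on a vertex set $V$ of size $N$.
A {\it biclique} ${\mathcal B}(U,W)$ consists of all edges between two
disjoint sets $U,W\subseteq V$, called its first and second class.
(We allow a class to be empty.)
Partitioning the edges of $K_N$ takes $N-1$ bicliques, by the theorem
of Graham and Pollak \cite{GP72}. If every edge may be covered once or
twice, the minimum drops to $\Theta(N^{1/2})$, as shown by Alon
\cite{Alo97}.

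Amano \cite{Ama14}, and independently Bousquet, Lagoutte and
Thomass\'e \cite{BLT14}, considered a notion between these two.
An {\it ordered biclique partition} covers every edge once or twice,
and two bicliques that share an edge must place its endpoints in
opposite ways. Direct the edges of ${\mathcal B}(U,W)$ from $U$ to $W$,
so that the biclique becomes the set of {\it arcs} $U\times W$.
The definition then asks for two properties:
\begin{description}
\item[Covering.] For all distinct $u,v\in V$, at least one of $(u,v)$
and $(v,u)$ lies in some biclique.
\item[Disjointness.] No arc lies in two bicliques.
\end{description}
We write $\bp_{1.5}(K_N)$ for the fewest bicliques with both properties.
Amano \cite{Ama14} proved $\bp_{1.5}(K_N)=O(N^{2/3})$.
Shigeta and Amano \cite{SA15} then proved
$\bp_{1.5}(K_{n^{2k-1}})=O(kn^k)$, which gives the optimal exponent $1/2$.
Their theorem is quoted in the survey of Parnas \cite{Par26} and is used
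as a black box by Babu et al.\ \cite{BRS26}. We know of no proof other
than the original one.

In this note, we give a simpler proof, obtained by reworking their
construction. The original argument covers the edges by
$2k-1+\binom{k}{2}$ classes of three types and determines their pairwise
intersections. It identifies each class as a blowup of copies of a clique
or of the complement of a grid graph, and splits these base graphs into
stars. Finally, it orders the stars so that shared edges receive opposite
directions. We keep their vertex set, one of their types of classes, and
their idea of directing the remaining edges against that type.
We replace all the other classes by a single rule, a weak lexicographic
comparison. The blowups, grids, stars and orderings are then no longer
needed.

The parameter comes from communication complexity.
A {\it fooling set} of a 0/1 matrix $M$ is a set of entries with a common
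value, no two of which lie in a constant submatrix. Let $\fool(M)$ be its
largest size and $\rank(M)$ the real rank.
Dietzfelbinger, Hromkovi\v{c} and Schnitger \cite{DHS96} proved
$\fool(M)\leq(\rank(M)+1)^2$, and the theorem of Shigeta and Amano shows
that the exponent $2$ cannot be lowered.
For matrices with arbitrary entries, Friesen, Hamed, Lee and Theis
\cite{FHLT15} showed that the analogous bound is tight up to a constant
factor.

The theorem also gives a lower bound of $(2-o(1))\log_2 m$ on the
nondeterministic communication complexity of certifying that a clique and
an independent set of an $m$-vertex graph are disjoint, a problem of
Yannakakis \cite{Yan91}. Much stronger bounds are now known, due to
G\"o\"os \cite{Goo15}, Balodis et al.\ \cite{BBGJK21} and Pabbaraju
\cite{Pab26}, who reached the optimal $\Omega(\log^2 m)$. These bounds
lie beyond the reach of fooling sets, and they do not supersede the
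theorem on $\bp_{1.5}(K_N)$.

\section{A Short Construction for Complete Graphs}

We use words over the alphabet $[n]=\{1,\ldots,n\}$.
For a word $z$, we write $z_{\geq i}$ and $z_{>i}$ for the (possibly
empty) suffixes formed by the positions $\geq i$ and $>i$.
Words of equal length are compared lexicographically: $z<z'$ if
$z_i<z'_i$ at the first position $i$ where they differ.

As an example, take the $n^3$ vertices $(x_1,x_2,y)\in[n]^3$, and draw an
arc from $(x_1,x_2,y)$ to $(x'_1,x'_2,y')$ in each of the three cases
\[
x_1\neq x'_1,\ y\geq y';\qquad\quad
x_1=x'_1,\ x_2\neq x'_2;\qquad\quad
y<y',\ x_2=x'_2.
\]
The cases exclude each other, and any two distinct vertices are joined in
some direction. Each case involves only two letters of the tail of the
arc, so it splits into $n^2$ bicliques. Thus
$\bp_{1.5}(K_{n^3})\leq 3n^2$. The general case works in the same way.

\begin{theorem}
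\label{th:main}
For all integers $n,k\geq 1$,\quad $\bp_{1.5}(K_{n^{2k-1}})\leq(2k-1)n^k$.
\end{theorem}

\proof
The vertices are the pairs of words $(x,y)\in[n]^k\times[n]^{k-1}$.
For $1\leq i\leq k$ and $1\leq j\leq k-1$, define sets of arcs $(u,v)$,
where $u=(x,y)$ and $v=(x',y')$, by the rules
\begin{align*}
A_i:&\quad \text{$x$ and $x'$ first differ at $i$, and }
      y_{\geq i}\geq y'_{\geq i};\\
B_j:&\quad \text{$y$ and $y'$ first differ at $j$, }
      y_j<y'_j, \text{ and } x_{>j}=x'_{>j}.
\end{align*}
Table \ref{tbl:rules} displays the case $k=4$.

{\it Covering.}
Let $u\neq v$. If $x\neq x'$ and they first differ at $i$, then $(u,v)$
or $(v,u)$ is in $A_i$. If $x=x'$, then $y$ and $y'$ first differ at some
$j$, and $(u,v)$ or $(v,u)$ is in $B_j$.

{\it Disjointness.}
A first difference is unique, so an arc lies in at most one $A_i$ and at
most one $B_j$. Suppose that it lies in both. Since $x_i\neq x'_i$ and
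$x_{>j}=x'_{>j}$, we have $i\leq j$. Hence $y_{\geq i}$ and $y'_{\geq i}$
still contain the first difference $y_j<y'_j$. So
$y_{\geq i}<y'_{\geq i}$, contrary to the rule for $A_i$.

{\it Counting.}
Each of the $2k-1$ sets is defined using only $k$ letters of $u$, namely
\[
x_1,\ldots,x_i,\,y_i,\ldots,y_{k-1}\ \text{ for } A_i,
\qquad
y_1,\ldots,y_j,\,x_{j+1},\ldots,x_k\ \text{ for } B_j.
\]
Fix one of the sets, and group the vertices $u$ by these $k$ letters.
All vertices of a group $U$ have the same set $W$ of out-neighbors, and
$U\cap W=\emptyset$ because neither rule allows $u=v$. So the set is
partitioned into $n^k$ bicliques $U\times W$, for a total of $(2k-1)n^k$.
\Qed

\begin{table}[htbp]
\centering
\caption{The rules for $k=4$. Each entry compares $u$ with $v$, and a dot
means no condition. An entry $\geq$ compares the whole block it spans
lexicographically. Every row involves four positions.}
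\label{tbl:rules}
\medskip
$\begin{array}{|c|c|c|c|c||c|c|c|}\hline
 & x_1 & x_2 & x_3 & x_4 & y_1 & y_2 & y_3\\ \hline
A_1 & \neq & \cdot & \cdot & \cdot & \multicolumn{3}{c|}{\geq}\\ \hline
A_2 & = & \neq & \cdot & \cdot & \cdot & \multicolumn{2}{c|}{\geq}\\ \hline
A_3 & = & = & \neq & \cdot & \cdot & \cdot & \geq\\ \hline
A_4 & = & = & = & \neq & \cdot & \cdot & \cdot\\ \hline\hline
B_1 & \cdot & = & = & = & < & \cdot & \cdot\\ \hline
B_2 & \cdot & \cdot & = & = & = & < & \cdot\\ \hline
B_3 & \cdot & \cdot & \cdot & = & = & = & <\\ \hline
\end{array}$
\end{table}

\medskip
In the notation of \cite{SA15}, our $B_j$ is the class $C_j$, with the
direction that their stars give it. Ignoring directions, $A_k$ is $C_0$,
and for $i<k$ the set $A_i$ is the union of
$D_i,E_{i,i},\ldots,E_{k-1,i}$. The simplification comes from never
cutting this union apart. The lexicographic order directs all of it at
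once, and ties need no separate treatment, since an edge may be covered in
both directions. For fixed $k$ and large $n$, this also lowers their count
of $(3k-2+o(1))n^k$ bicliques to $(2k-1)n^k$.

The binary alphabet gives a bound for every complete graph.

\begin{corollary}
\label{cor:all}
For $N\geq2$,\quad
$\bp_{1.5}(K_N)\leq\sqrt{8N}\,\log_2(4N)=N^{1/2+o(1)}$.
\end{corollary}

\proof
Take the least $k\geq1$ with $2^{2k-1}\geq N$. Then $2^{2k-1}<4N$, so
$2^k<\sqrt{8N}$ and $2k-1<\log_2(4N)$. Apply Theorem \ref{th:main} with
$n=2$, and delete the surplus vertices from all bicliques.
\Qed

\medskip
For completeness, we derive the two applications in \cite{SA15}, using
the known reductions \cite{Ama14,BLT14}. In both proofs,
$N=2^{2k-1}$, and $U_t\times W_t$ $(1\leq t\leq m)$ are the bicliques of
Theorem \ref{th:main} for $n=2$. Their number is
$m=(2k-1)2^k=\sqrt{2N}\,\log_2N$.

\begin{theorem}
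\label{th:rank}
For every $N=2^{2k-1}$, some $N\times N$ 0/1 matrix $M$ satisfies
$\fool(M)\geq N$ and $\rank(M)\leq\sqrt{2N}\,\log_2N$.
In particular, $\fool(M)\geq\rank(M)^{2-o(1)}$.
\end{theorem}

\proof
Let $M_{u,v}=1$ exactly when $(u,v)$ lies in some $U_t\times W_t$.
By disjointness, $M$ is a sum of $m$ matrices of rank at most one.
Its diagonal is zero, and by covering, $M_{u,v}=1$ or $M_{v,u}=1$
whenever $u\neq v$. So the diagonal is a fooling set.
\Qed

\begin{theorem}
\label{th:cis}
For infinitely many $m$, there is an $m$-vertex graph in which certifying
that a clique and an independent set are disjoint takes at least
$(2-o(1))\log_2m$ bits of nondeterministic communication.
\end{theorem}

\proof
Join distinct $s,t\in[m]$ when $U_s\cap U_t\neq\emptyset$.
Then $Q_u=\{t\mid u\in U_t\}$ is a clique, and by disjointness
$I_v=\{t\mid v\in W_t\}$ is an independent set. Moreover,
$|Q_u\cap I_v|=M_{u,v}$ for the matrix $M$ above. Hence the $N$ disjoint
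pairs $(Q_v,I_v)$ form a fooling set. No two of them can share a
certificate, so at least $\log_2N=(2-o(1))\log_2m$ bits are needed.
\Qed

\section{Concluding Remarks}
In this note, we obtained the theorem of Shigeta and Amano from two
comparison rules. Together with Alon's lower bound, it gives
\[
\Omega(N^{1/2})\leq\bp_{1.5}(K_N)\leq O(N^{1/2}\log N).
\]
The upper bound has the same order as the case $n=2$ of the original
theorem, so the question in \cite{SA15} of whether $O(N^{1/2})$ bicliques
suffice is not settled here. In our proof the logarithm is simply the
number of sets $A_i$ and $B_j$, each of which costs $O(N^{1/2})$ bicliques
when $n=2$.

\end{document}
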